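# Traces of Besov-type spaces of variable smoothness on rough domains: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short proofs are given of Tyulenev's intrinsic descriptions of the traces of $B^{\varphi_0}_{p,q}(\mathbb R^n,\{t_k\})$ on Lipschitz domains and of $\widetilde B^l_{p,q,r}(\mathbb R^n,\{t_k\})$ on $(\varepsilon,\delta)$-domains. Both follow from one summation lemma for weighted local means. The first proof uses no maximal functions. The second uses no Whitney decomposition and no reflected cubes. Two side conditions in the original statements are corrected, and counterexamples show that corrections are needed.

## 1. Introduction

Tyulenev [15], [16] introduced two scales of Besov spaces in which the smoothness is prescribed by a weight sequence $\{t_k\}$ subject only to integral conditions. One scale is defined by convolutions and the other by differences. In [17] he described their traces on Lipschitz domains (Theorems 3.1 and 3.2 there) and on $(\varepsilon,\delta)$-domains (Theorem 4.1 there). Weighted and 2-microlocal Besov spaces are covered as special cases.

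The proofs in [17] follow two established routes. For Lipschitz domains the route is Rychkov's [9], [10]. One proves a pointwise estimate for a maximal function of Peetre type, and then, separately, a synthesis theorem, independence of the kernel and a multiplier theorem. Later treatments such as [8], [18] also go through Peetre maximal functions.

For $(\varepsilon,\delta)$-domains the route is that of Jones [7] and DeVore and Sharpley [5]. It requires Whitney decompositions of the domain and of its exterior, a reflection between them, chains of cubes of varying size, and a case analysis according to the position of a cube. Whitney decompositions also underlie the related results in [12] and [3].

The purpose of this paper is to prove both descriptions without this apparatus.

On a Lipschitz domain we prove one estimate for Rychkov's series (Lemma 3.2). It bounds the extension operator. Applied to the expansion of $f$ itself, and combined with Hölder's inequality, it also replaces the maximal function estimate. Independence of the kernel and the multiplier theorem are further instances of it.

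On an $(\varepsilon,\delta)$-domain we write $f$ as a telescoping series on the ordinary dyadic lattices. Each term is given by a formula that makes sense on all of $\mathbb R^n$ and obeys the same bound everywhere. The geometry of the domain is used at one scale at a time.

Several ingredients are borrowed. The operator of Section 3, its reproducing formula and the Taylor estimates for its terms are Rychkov's. Absorbing a power $1-r$ of the quantity being estimated goes back to Strömberg and Torchinsky [14], and running the argument a first time only to obtain finiteness is an idea from [9], [10]. Here both are applied to norms, by truncating the weights. Telescoping series of local polynomial approximations appear in DeVore and Popov [4]. The closest precedent for our formula (4.5) is the double sum over two consecutive partitions of unity used by Bonk, Saksman and Soto [1] and by Saksman and Soto [11], with constants in place of polynomials and smoothness at most one.

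From [17] we take only the definitions. The one nonelementary result we quote is Whitney's inequality on a cube.

All values of $p,q,r$ and all weights admitted in [17] are covered, and Theorem 3.2 of [17] is obtained exactly as stated. Two points in the other statements (we refer to the arXiv text of March 2016) are false as printed and have to be amended:

- When $1/p+1/\sigma_1>1$, the extension operator needs more vanishing moments than are required there. The parameter of the maximal function must also be larger (Remark 3.1).
- In the lowest-order term on an $(\varepsilon,\delta)$-domain, $t_0$ must either be replaced by its average $\bar t_0$ or satisfy a mild extra condition (Remark 4.1).

## 2. Notation, definitions and the summation lemma

We write $I=[-1,1]^n$ and $S_k(x)=x+2^{-k}I$. The family of half-open dyadic cubes of side $2^{-k}$ is $\mathcal D_k$, where $k\in\mathbb N_0$. Integrability exponents range over $(0,\infty]$, with the usual reading at $\infty$. The mean of $g$ over a set $E$ is
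$$\langle g\rangle_{\rho,E}=|E|^{-1/\rho}\|g|L_\rho(E)\|.$$
The constants $c,C$ may change from line to line.

For a pair $\eta_0,\eta$ in $D=C_0^\infty(\mathbb R^n)$ we put $\eta_k=2^{kn}\eta(2^k\cdot)$ for $k\ge1$. For $\eta\neq0$, the number $L_\eta$ is the largest $L\ge-1$ such that all moments of $\eta$ of order at most $L$ vanish. A *kernel* is a function $\varphi_0\in D$ with integral $1$. It is always paired with $\varphi=\varphi_0-2^{-n}\varphi_0(\cdot/2)$.

The space $S_e$ consists of the smooth functions for which all the seminorms
$$p_N(\zeta)=\sup_x e^{N|x|}\sum_{|\beta|\le N}|D^\beta\zeta(x)|$$
are finite, and $S_e'$ is its dual. For an open set $U$, the class $S_e'(U)$ consists of those $f\in D'(U)$ that satisfy $|\langle f,\zeta\rangle|\le Cp_N(\zeta)$ on $D(U)$ for some $C$ and $N$.

Let $t_k\in L_p^{\rm loc}$, $k\in\mathbb N_0$, be positive almost everywhere. For $Q\in\mathcal D_k$ put $t_Q=\|t_k|L_p(Q)\|$, and let $\bar t_k$ be the function equal to $\langle t_k\rangle_{p,Q}$ on $Q$. The sequences $\{t_k\}$ and $\{\bar t_k\}$ have the same numbers $t_Q$.

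**Definition 2.1.** Let $\alpha_1,\alpha_2\in\mathbb R$ and $\alpha_3\ge0$. The sequence $\{t_k\}$ belongs to $\mathcal X=\mathcal X^{\alpha_3}_{\alpha,\sigma,p}$ if, for all $j\ge k$ and all touching cubes $Q,Q'\in\mathcal D_k$,
$$\langle t_k\rangle_{p,Q}\,\langle 1/t_j\rangle_{\sigma_1,Q}\le C_0\,2^{-\alpha_1(j-k)},\tag{2.1}$$
$$\langle t_j\rangle_{\sigma_2,Q}\le C_0\,2^{\alpha_2(j-k)}\langle t_k\rangle_{p,Q},\tag{2.2}$$
$$t_Q\le2^{\alpha_3}t_{Q'}.\tag{2.3}$$

For a set $U$, let $\Delta^l(v,U)f(y)=\sum_{i=0}^l(-1)^{l-i}\binom li f(y+iv)$ if $[y,y+lv]\subset U$, and let it be $0$ otherwise. For a cube $S$ of side $s$ put
$$\delta^l_r(S,U)f=\Big(s^{-2n}\int_S\int_{sI}|\Delta^l(v,U)f(y)|^r\,dv\,dy\Big)^{1/r}.$$
We omit $U$ when $U=\mathbb R^n$.

**Definition 2.2.** The spaces $B^{\varphi_0}=B^{\varphi_0}_{p,q}(\{t_k\})\subset S_e'$ and $\widetilde B=\widetilde B^l_{p,q,r}(\{t_k\})\subset L_r^{\rm loc}$ are defined by the quasi-norms
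$$\|F|B^{\varphi_0}\|=\big\|\{\|t_k(\varphi_k*F)|L_p\|\}_{k\ge0}\big|\ell_q\big\|,$$
$$\|F|\widetilde B\|=\big\|\{\|t_k\,\delta^l_r(S_k(\cdot))F|L_p\|\}_{k\ge0}\big|\ell_q\big\|+\big\|t_0\|F|L_r(S_0(\cdot))\|\,\big|L_p\big\|.$$
For an open set $U$, the quasi-norms of $f$ in $B^{\varphi_0}(U)$ and $\widetilde B(U)$ are the infima of these expressions over all $F$ with $F|_U=f$. They equal $\infty$ if there is no such $F$.

**Problem A** ([17]). Express these two trace quasi-norms, up to equivalence, through $f$ on $U$ alone.

The following classical inequality is due to Brudnyi [2] for $r\ge1$ and to Storozhenko and Oswald [13] for $r<1$. For the form with averaged differences see [5, §2] or [6, Appendix A].

**Theorem 2.1** (Whitney's inequality). *If $S$ is a cube, $0<r\le\infty$ and $f\in L_r(S)$, then*
$$\inf_{\deg P<l}\langle f-P\rangle_{r,S}\le C(n,l,r)\,\delta^l_r(S,S)f.$$

From now on $\sigma_2\ge p$, and we assume that one of the sequences $\{t_k\}$, $\{\bar t_k\}$ lies in $\mathcal X$. We call that sequence $\{\tau_k\}$. Put
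$$\frac1{\rho_0}=\frac1p+\frac1{\sigma_1},\qquad \kappa(\rho)=n\Big(\frac1{\rho_0}-\frac1\rho\Big)_+-\alpha_1 .$$
For a function $g$ and a sequence of functions $h=\{h^k\}_{k\ge0}$ define
$$[g]_{k,\rho}=\big\|\{t_Q\langle g\rangle_{\rho,Q}\}_{Q\in\mathcal D_k}\big|\ell_p\big\|,\qquad \|h\|_\rho=\big\|\{[h^k]_{k,\rho}\}_{k\ge0}\big|\ell_q\big\|,$$
$$m_{k,\rho}g(x)=2^{kn/\rho}\|g|L_\rho(x+c2^{-k}I)\|.$$
In the last formula $c\ge1$ does not depend on $k$, $x$ or $g$, and we allow it to grow along a chain of inequalities.

**Lemma 2.1.** *Let $0\le k\le j$. Then*

(a) *$\|t_kg|L_p\|$ and $\|\bar t_kg|L_p\|$ are at most $[g]_{k,\infty}$, and $[m_{k,\rho}g]_{k,\infty}\le C[g]_{k,\rho}$;*

(b) *$[g]_{k,\rho}\le C2^{-\alpha_1(j-k)}\|\tau_jg|L_p\|$ if $\rho\le\rho_0$;*

(c) *$[g]_{k,\rho}\le C2^{\kappa(\rho)(j-k)}[g]_{j,\rho}$;*

(d) *$[g]_{j,\infty}\le C2^{\alpha_2(j-k)}[g]_{k,\infty}$.*

**Proof.** Let $Q\in\mathcal D_k$.

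(a) The first claim is immediate. For $x\in Q$, the cube $x+c2^{-k}I$ is covered by boundedly many cubes $Q'\in\mathcal D_k$ near $Q$, and $t_Q\le Ct_{Q'}$ by (2.3). This gives the second claim.

(b) Hölder's inequality and (2.1) give
$$t_Q\langle g\rangle_{\rho,Q}\le|Q|^{1/p}\langle\tau_k\rangle_{p,Q}\langle1/\tau_j\rangle_{\sigma_1,Q}\langle\tau_jg\rangle_{p,Q}\le C2^{-\alpha_1(j-k)}\|\tau_jg|L_p(Q)\|.$$
Now take the $\ell_p$ quasi-norm over $Q$.

(c) Neither side changes if $g$ is replaced on each $R\in\mathcal D_j$ by the constant $\langle g\rangle_{\rho,R}$. After this replacement $\|\tau_jg|L_p\|=[g]_{j,\rho}$. With $s=\min\{\rho,\rho_0\}$, the inclusion $\ell_s\subset\ell_\rho$ gives $\langle g\rangle_{\rho,Q}\le2^{(j-k)n(1/s-1/\rho)}\langle g\rangle_{s,Q}$. Apply (b) with exponent $s$.

(d) The $\ell_p$ quasi-norm of the numbers $t_R$ over $R\in\mathcal D_j$, $R\subset Q$, equals $\|\tau_j|L_p(Q)\|$. By (2.2) and $\sigma_2\ge p$ this is at most $C2^{\alpha_2(j-k)}t_Q$. ∎

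The last estimate and (2.3) also give the crude bounds
$$t_Q\le C2^{c(k+|x|)}\quad(x\in Q\in\mathcal D_k),\qquad t_Q\ge C^{-1}2^{-c|x|}\quad(x\in Q\in\mathcal D_0).\tag{2.4}$$

**Lemma 2.2** (summation lemma). *Let $a>\alpha_2$, $b>\kappa(\rho)$ and $\mu>0$. Suppose that for every $j\ge0$*
$$|u^j|^\mu\le C\sum_{k\le j}\big(2^{-a(j-k)}m_{k,\rho}h^k\big)^\mu+C\sum_{k>j}\big(2^{-b(k-j)}m_{j,\rho}h^k\big)^\mu .$$
*Then $\|u\|_\infty\le C\|h\|_\rho$.*

**Proof.** The hypothesis persists when $\mu$ is decreased, so assume $\mu\le\min\{p,q\}$. For $k\le j$, parts (d) and (a) of Lemma 2.1 give
$$[m_{k,\rho}h^k]_{j,\infty}\le C2^{\alpha_2(j-k)}[h^k]_{k,\rho}.$$
For $k>j$, parts (a) and (c) give
$$[m_{j,\rho}h^k]_{j,\infty}\le C2^{\kappa(\rho)(k-j)}[h^k]_{k,\rho}.$$
Put $\gamma=\min\{a-\alpha_2,\,b-\kappa(\rho)\}>0$. By the triangle inequality in $\ell_{p/\mu}$,
$$[u^j]_{j,\infty}^\mu\le C\sum_k2^{-\gamma\mu|j-k|}[h^k]_{k,\rho}^\mu .$$
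Young's inequality in $\ell_{q/\mu}$ finishes the proof. ∎

**Remark 2.1.** The constants in Lemmas 2.1 and 2.2 depend on the weights only through $C_0$ and the exponents in (2.1)–(2.3).

## 3. Traces of $B^{\varphi_0}_{p,q}(\{t_k\})$ on Lipschitz domains

In this section $\{t_k\}\in\mathcal X$. We fix an open set $G$ and a nonempty open convex cone $K$ with $G+K\subset G$. This covers the epigraph of a Lipschitz function, its rotations, and the case $G=K=\mathbb R^n$.

If $\eta\in D(-K)$ and $f\in D'(G)$, then $\eta*f$ is a well-defined smooth function on $G$. Fix a kernel $\varphi_0\in D(-K)$.

**Lemma 3.1** (Rychkov's formula). *There are $\psi_0,\psi\in D(-K)$, with $L_\psi$ as large as we wish, such that*
$$f=\sum_{k\ge0}\psi_k*\varphi_k*f\quad\text{in }D'(G)\text{ for all }f\in D'(G).\tag{3.1}$$

**Proof.** Let $\delta_0$ be the Dirac measure, and let powers denote convolution powers. For $k\in\mathbb Z$ put $\Phi_k=2^{kn}\varphi_0(2^k\cdot)$ and $R_k=\delta_0-\Phi_k*\Phi_k$. Define
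$$\psi_0=\Phi_0*\sum_{i=0}^{N-1}R_0^i,\qquad\psi=(\Phi_0+\Phi_{-1})*\sum_{i=0}^{N-1}R_0^i*R_{-1}^{N-1-i}.$$
Then $\psi_0*\varphi_0=\delta_0-R_0^N$, and $\psi_k*\varphi_k=R_{k-1}^N-R_k^N$ for $k\ge1$. So the partial sums in (3.1) are $(\delta_0-R_k^N)*f$. The functions $\delta_0-R_k^N$ are the dilates of one function in $D(-K)$ with integral $1$, which proves (3.1). Since $\widehat R_k(0)=0$, we have $L_\psi\ge N-2$. ∎

**Lemma 3.2.** *Let $\theta_0$ be any kernel with $L_\theta+1>\alpha_2$, and let $\psi_0,\psi\in D$ satisfy $L_\psi+1>\kappa(1)$. Let $\omega\in C^\infty$ be bounded together with each of its derivatives. If $\|h\|_1<\infty$, then $F=\sum_k\psi_k*h^k$ converges in $S_e'$, and*
$$\|\{\theta_j*(\omega F)\}_j\|_\infty\le C\|h\|_1.\tag{3.2}$$
*The constant depends on the weights only as in Remark 2.1.*

**Proof.** Put $a=L_\theta+1$ and $b=L_\psi+1$. For a pair $\eta_0,\eta\in D$ and $L=L_\eta+1$, Taylor's formula gives, for all $k\ge0$,
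$$|\eta_k*u(x)|\le C2^{-kL}\sum_{|\beta|\le L}\|D^\beta u|L_\infty(x+c2^{-k}I)\|.\tag{3.3}$$

Let $\check\psi_k(x)=\psi_k(-x)$, let $\zeta\in S_e$, and let $N$ be large. Using (3.3), (2.4) and Lemma 2.1(c) in turn,
$$\int|h^k|\,|\check\psi_k*\zeta|\le C2^{-kb}p_N(\zeta)\int|h^k|e^{-N|x|}dx\le C2^{-kb}p_N(\zeta)[h^k]_{0,1}\le C2^{-k(b-\kappa(1))}p_N(\zeta)\|h\|_1.$$
Hence the series converges in $S_e'$, and
$$|\langle F,\zeta\rangle|\le Cp_N(\zeta)\|h\|_1.\tag{3.4}$$

Now put $u^{jk}=\theta_j*\big(\omega\cdot(\psi_k*h^k)\big)$.

If $k\le j$, the derivatives of $\omega\cdot(\psi_k*h^k)$ of order at most $a$ are bounded on $x+c2^{-j}I$ by $C2^{ka}m_{k,1}h^k(x)$. So (3.3) gives
$$|u^{jk}(x)|\le C2^{-a(j-k)}m_{k,1}h^k(x).$$

If $k>j$, write $u^{jk}(x)=\int h^k\cdot(\check\psi_k*\zeta)$ with $\zeta=\omega\,\theta_j(x-\cdot)$. The function $\check\psi_k*\zeta$ is supported in $x+c2^{-j}I$, and by (3.3) it is bounded by $C2^{jn}2^{-b(k-j)}$. So
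$$|u^{jk}(x)|\le C2^{-b(k-j)}m_{j,1}h^k(x).$$

Since $\theta_j*(\omega F)=\sum_ku^{jk}$, Lemma 2.2 with $\rho=\mu=1$ gives (3.2). ∎

For $f\in S_e'(G)$ put
$$N_G(f)=\big\|\{\|t_k(\varphi_k*f)|L_p(G)\|\}_{k\ge0}\big|\ell_q\big\|.$$
Let $h^k$ be the function $\varphi_k*f$ on $G$, extended by zero. Given a pair satisfying (3.1), Rychkov's operator is
$$\operatorname{Ext}f=\sum_{k\ge0}\psi_k*h^k.$$
On $G$ we have $\psi_k*h^k=\psi_k*\varphi_k*f$. So $\operatorname{Ext}f=f$ on $G$ whenever the series converges.

**Theorem 3.1.** *Let $\{t_k\}\in\mathcal X$, $\sigma_2\ge p$ and $L_\varphi+1>\alpha_2$. Then, for all $f\in S_e'(G)$,*
$$\|f|B^{\varphi_0}(G)\|\approx N_G(f).\tag{3.5}$$
*For every pair $\psi_0,\psi\in D(-K)$ satisfying (3.1) and $L_\psi+1>\kappa(1)$, the map $\operatorname{Ext}$ is a bounded linear extension operator from $B^{\varphi_0}(G)$ to $B^{\varphi_0}$.*

*If $A>\kappa(\infty)$ and $c\ge1$, both sides of (3.5) are also equivalent to $\|M\|_\infty$, where*
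$$M^j=\sup_{k\ge j}2^{-A(k-j)}\sup_{cQ\cap G}|\varphi_k*f|\quad\text{on }Q\in\mathcal D_j.$$

**Proof.** Every extension $F$ of $f$ satisfies $\varphi_k*F=\varphi_k*f$ on $G$. Hence $N_G(f)\le\|f|B^{\varphi_0}(G)\|$. We now assume $N_G(f)<\infty$ and prove that
$$\|h\|_\infty\le CN_G(f).\tag{3.6}$$

*Step 1: (3.6) holds if $\|h\|_\infty<\infty$.* Choose a pair from Lemma 3.1 with $L_\psi+1>\kappa(1)$. Since $h^j=\chi_G\cdot(\varphi_j*\operatorname{Ext}f)$, Lemma 3.2 gives $\|h\|_\infty\le C\|h\|_1$.

Put $s=\min\{1,\rho_0\}$. On every cube, $\langle g\rangle_{1,Q}\le\langle g\rangle_{\infty,Q}^{1-s}\langle g\rangle_{s,Q}^s$. Hölder's inequality in $\ell_p$ and $\ell_q$, followed by Lemma 2.1(b) with $j=k$, gives
$$\|h\|_\infty\le C\|h\|_1\le C\|h\|_\infty^{1-s}\|h\|_s^s\le C\|h\|_\infty^{1-s}N_G(f)^s.$$
This yields (3.6), with a constant that depends on the weights only as in Remark 2.1.

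*Step 2: $\|h\|_\infty$ is finite.* By (2.4) and because $f\in S_e'(G)$, there is $B_0\ge0$ such that $t_Q|h^k(x)|\le C2^{B_0(k+|x|)}$ for $x\in Q\in\mathcal D_k$. Fix $B>B_0+n/p$. For $\nu\ge1$ consider the truncated weights
$$t_k^\nu=w_kt_k,\qquad w_k(x)=\min\{1,\ \nu2^{-B(k+|x|)}\}.$$
By the choice of $B$, the quantity $\|h\|_\infty$ formed with $\{t_k^\nu\}$ is finite.

For $j\ge k$ and $|x-y|\le2\sqrt n$ we have
$$C_B^{-1}2^{-B(j-k)}w_k(x)\le w_j(y)\le C_Bw_k(x),\qquad C_B=2^{2\sqrt nB}.$$
So $\{t_k^\nu\}$ satisfies (2.1)–(2.3) with exponents $\alpha_1-B$, $\alpha_2$, $\alpha_3+2\sqrt nB$, and with a constant independent of $\nu$. Step 1 therefore applies to these weights. As $t_k^\nu\le t_k$, it bounds the truncated quantity by $C(B)N_G(f)$, uniformly in $\nu$. Letting $\nu\to\infty$ gives $\|h\|_\infty<\infty$.

Step 1 for the original weights now gives (3.6) with a constant independent of $f$.

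*Conclusion.* For any pair as in the theorem, Lemma 2.1(a), Lemma 3.2 and (3.6) give
$$\|f|B^{\varphi_0}(G)\|\le\|\operatorname{Ext}f|B^{\varphi_0}\|\le C\|h\|_1\le C\|h\|_\infty\le CN_G(f).$$
This proves (3.5) and the boundedness of $\operatorname{Ext}$. Finally,
$$|h^j|\le M^j\le\sum_{k\ge j}2^{-A(k-j)}m_{j,\infty}h^k.$$
Lemma 2.2 with $\rho=\infty$ gives $\|M\|_\infty\approx\|h\|_\infty$, and $\|h\|_\infty\approx N_G(f)$ by (3.6) and Lemma 2.1(a). ∎

**Corollary 3.1.** *Let $\varphi_0$ and $\theta_0$ be arbitrary kernels with $L_\varphi+1>\alpha_2$ and $L_\theta+1>\alpha_2$.*

(i) *For $\omega$ as in Lemma 3.2, $\|\omega F|B^{\theta_0}\|\le C\|F|B^{\varphi_0}\|$. In particular, the space does not depend on the kernel.*

(ii) *Every bounded Lipschitz domain $G$ admits a bounded linear extension operator from $B^{\varphi_0}(G)$ to $B^{\varphi_0}$, and has the intrinsic quasi-norm (3.7) below.*

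**Proof.** (i) For $G=K=\mathbb R^n$ we have $F=\operatorname{Ext}F$. Combine (3.2) and (3.6).

(ii) Cover $\partial G$ by finitely many balls $U_i$, $i\ge1$, with $G\cap U_i=G_i\cap U_i$, where $G_i$ is a rotated Lipschitz epigraph with cone $K_i$. Add $U_0=G$ and $G_0=K_0=\mathbb R^n$. Choose $\omega_i\in D(U_i)$ with $\sum\omega_i^2=1$ on $G$.

For each $i$ take the kernel $\delta_0-(\delta_0-\eta)^N$, where $\eta\in D(-K_i)$ has integral $1$ and $N>\max\{\alpha_2,0\}$. It satisfies the moment condition of Theorem 3.1. Form $N_{G_i}$ and $\operatorname{Ext}_i$ with this kernel.

If $F$ extends $f$ from $G$, then $\omega_iF$ extends $\omega_if$ from $G_i$. Conversely, $\sum_i\omega_i\operatorname{Ext}_i(\omega_if)$ extends $f$. So (i) and Theorem 3.1 show that this operator is bounded and that
$$\|f|B^{\varphi_0}(G)\|\approx\sum_iN_{G_i}(\omega_if),\qquad f\in S_e'(G).\tag{3.7}$$
∎

**Remark 3.1.** Theorem 3.1 of [17] assumes only $L_\psi+1>\max\{0,-\alpha_1\}$. This implies our condition when $\rho_0\ge1$, but it is not sufficient in general.

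Take $n=1$, $G=K=(0,\infty)$, $t_k=1$, $\alpha_1=\alpha_2=0$ and $\sigma_1=\sigma_2=\infty$. Let $\varphi_0\ge0$ be a kernel in $D((-1.1,-1))$, and take $N=2$ in Lemma 3.1. Then $\int\psi=0$ and $\int x\psi=-12\int x\varphi_0\ne0$, so $L_\psi+1=1$.

The function $y\mapsto\int_{-y}^\infty\varphi_0$ is not a polynomial on $(1,1.1)$. Hence there is $\eta\in D((1,1.1))$ with $L_\eta\ge1/p$ and $a:=\int_0^\infty\varphi_0*\eta\ne0$. Put $f^\nu=\eta(2^\nu\cdot)$ for $\nu\in\mathbb N$. By Taylor's formula, $|\varphi_k*f^\nu|$ is at most $C2^{\nu-k}$ on a support of length $C2^{-\nu}$ if $k\ge\nu$. It is at most $C2^{(k-\nu)(L_\eta+2)}$ on a support of length $C2^{-k}$ if $k<\nu$. Thus $\|f^\nu|B^{\varphi_0}\|\le C2^{-\nu/p}$.

The function $\Phi_k*f^\nu$ is supported outside $G$ for $k<\nu$ and inside $G$ for $k>\nu$. Therefore $h^0=0$, $\int h^\nu=-\int h^{\nu+1}=a2^{-\nu}$, and all other $h^k$ have integral zero. The first moment of the compactly supported distribution $\operatorname{Ext}f^\nu$ is thus $a2^{-2\nu-1}\int x\psi$.

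By (3.4) and (3.6) on $\mathbb R$, it follows that $\|\operatorname{Ext}f^\nu|B^{\varphi_0}\|\ge C^{-1}2^{-2\nu}$. So $\operatorname{Ext}$ is unbounded for $p<1/2$, while our condition reads $p>1/2$.

The same functions give $\|M\|_\infty\ge C^{-1}2^{-A\nu}$. Hence $A\ge1/p=\kappa(\infty)$ is necessary here, and the range $A>\max\{0,-\alpha_1\}$ in [17, Lemma 3.3] is too wide.

## 4. Traces of $\widetilde B^l_{p,q,r}(\{t_k\})$ on $(\varepsilon,\delta)$-domains

**Definition 4.1** ([7]). Let $\Omega$ be open and put $d(z)=\operatorname{dist}(z,\partial\Omega)$. We call $\Omega$ an *$(\varepsilon,\delta)$-domain* if any $x,y\in\Omega$ with $0<|x-y|<\delta$ are joined in $\Omega$ by a curve of length less than $|x-y|/\varepsilon$ on which
$$d(z)>\varepsilon\,\frac{|z-x|\,|z-y|}{|x-y|}.$$

We fix such a domain, with $\varepsilon\le1$. As in [17], we assume that $\operatorname{rad}\Omega>0$, where $\operatorname{rad}\Omega$ is the infimum over $x\in\Omega$ of $\sup|x-y|$, with $y$ ranging over the component of $x$.

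Put $\lambda=24\sqrt n/\varepsilon$ and $\Lambda=5\lambda/\varepsilon$. Let $k_0$ be the least integer $k\ge1$ with $2\Lambda2^{-k}<\min\{\delta,\operatorname{rad}\Omega\}$. A point $z\in\Omega$ is *$k$-deep* if $d(z)\ge\lambda2^{-k}$.

Let $\Omega_k$ be the union of the cubes of $\mathcal D_k$ contained in $\Omega$. For $y\in\Omega$, we have $S_k(y)\subset\Omega_k$ if $d(y)\ge3\sqrt n\,2^{-k}$, and $S_k(y)\subset\Omega_{k-1}$ if $y$ is $k$-deep.

The next lemma contains all the geometry that we need.

**Lemma 4.1.** *Let $k\ge k_0$.*

(i) *If $S_k(x)$ meets $\Omega$, there is a $k$-deep point $z$ with $|z-x|\le\Lambda2^{-k}$.*

(ii) *If $z,z'$ are $(k+1)$-deep and $|z-z'|\le2\Lambda2^{-k}$, there are points $z=y_0,\dots,y_N=z'$ such that $N\le C(n,\varepsilon)$, $|y_i-y_{i-1}|\le2^{-k-1}$ and $S_k(y_i)\subset\Omega_k$.*

**Proof.** On a curve from Definition 4.1, $d$ is at least $\varepsilon/2$ times the distance to the nearer endpoint.

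(i) Take $x'\in S_k(x)\cap\Omega$ and put $s=4\lambda2^{-k}/\varepsilon$, so that $s<\min\{\delta,\operatorname{rad}\Omega\}$. The component of $x'$ contains a point $y$ with $|y-x'|=s$. On the curve from $x'$ to $y$ choose $z$ with $|z-x'|=s/2$. Then $d(z)\ge\varepsilon s/4=\lambda2^{-k}$ and $|z-x|\le\Lambda2^{-k}$.

(ii) If $z=z'$, take $N=0$. Otherwise let $y$ lie on the curve from $z$ to $z'$. If $y$ is within $\lambda2^{-k-2}$ of an endpoint, then $d(y)\ge\lambda2^{-k-2}$. If it is not, then $d(y)\ge\varepsilon\lambda2^{-k-3}$. In both cases $d(y)\ge3\sqrt n\,2^{-k}$. It remains to cut the curve into boundedly many arcs of length at most $2^{-k-1}$. ∎

Let $f\in L_r^{\rm loc}(\Omega)$. Define $h^0=|f|\chi_{\Omega_{k_0-1}}$ and
$$h^k(y)=\chi_{\Omega_k}(y)\Big(2^{kn}\int_{2^{1-k}I}|\Delta^l(v,\Omega)f(y)|^r\,dv\Big)^{1/r},\qquad k\ge1.$$
Whenever $S_k(y)\subset\Omega$, choose a polynomial $P_{k,y}$ of degree less than $l$ that approximates $f$ in $L_r(S_k(y))$ within a fixed multiple of the least possible error. By Theorem 2.1,
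$$\langle f-P_{k,y}\rangle_{r,S_k(y)}\le C\langle h^k\rangle_{r,S_k(y)}\quad\text{if }k\ge1\text{ and }S_k(y)\subset\Omega_k.\tag{4.1}$$
All quasi-norms on the polynomials of degree less than $l$ are equivalent. By scaling, such polynomials satisfy
$$|D^\beta P(y)|\le C2^{k|\beta|}\langle P\rangle_{r,S_k(y')}\quad\text{if }|y-y'|\le c2^{-k}.\tag{4.2}$$

Fix $\phi\in D((-1,1)^n)$ whose integer translates sum to $1$, and put $\phi_{k,x}=\phi(2^k(\cdot-x))$. For $k\ge k_0$, let $X_k$ be the set of $x\in2^{-k}\mathbb Z^n$ such that $S_k(x)$ meets $\Omega$. Then
$$\sum_{x\in X_k}\phi_{k,x}=1\quad\text{on }\Omega.\tag{4.3}$$
For $x\in X_k$ choose $z$ by Lemma 4.1(i), taking $z=x$ if $x$ is itself $k$-deep. Set
$$\Pi_{k,x}=P_{k,z},\qquad f^k=\sum_{x\in X_k}\phi_{k,x}\Pi_{k,x}.\tag{4.4}$$

The extension will be $\sum_kg^k$, where $g^0=f^{k_0}$, $g^k=0$ for $0<k<k_0$, and
$$g^k=\sum_{x\in X_k}\ \sum_{x'\in X_{k+1}}\phi_{k,x}\,\phi_{k+1,x'}\,\big(\Pi_{k+1,x'}-\Pi_{k,x}\big),\qquad k\ge k_0.\tag{4.5}$$
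By (4.3), the function (4.5) equals $f^{k+1}-f^k$ on $\Omega$. The advantage of (4.5) is that outside $\Omega$ too it involves only differences of neighbouring polynomials.

**Lemma 4.2.** *For all $k\ge0$ and $|\beta|\le l$,*
$$|D^\beta g^k|\le C2^{k|\beta|}m_{k,r}h^k\quad\text{on }\mathbb R^n.$$

**Proof.** By the Leibniz rule and bounded overlap, it suffices to bound the derivatives of each polynomial factor at a point $y$ in the support of its cutoff.

For $k=0$, comparison with the zero polynomial gives $\langle P_{k_0,z}\rangle_{r,S_{k_0}(z)}\le C\langle f\rangle_{r,S_{k_0}(z)}$. The right side is at most $Cm_{0,r}h^0(y)$, because $S_{k_0}(z)\subset\Omega_{k_0-1}$. Apply (4.2).

Let $k\ge k_0$ and $y\in S_k(x)\cap S_{k+1}(x')$. Write $\Pi_{k,x}=P_{k,z}$ and $\Pi_{k+1,x'}=P_{k+1,z'}$. Then
$$|z-z'|\le\tfrac32(\Lambda+\sqrt n)2^{-k}\le2\Lambda2^{-k},$$
so Lemma 4.1(ii) provides points $y_0,\dots,y_N$, all within $c2^{-k}$ of $y$. Consider the list
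$$\Pi_{k,x}=P_{k,y_0},\ P_{k,y_1},\ \dots,\ P_{k,y_N},\ P_{k+1,y_N}=\Pi_{k+1,x'}.$$

Any two consecutive members approximate $f$ on a common cube $S_{k+1}(y_i)$ with mean error at most $Cm_{k,r}h^k(y)$. For $P_{k,y_{i-1}}$ and $P_{k,y_i}$ this follows from (4.1), since $S_{k+1}(y_i)\subset S_k(y_{i-1})\cap S_k(y_i)$. For the last pair we also use that, on $S_{k+1}(y_N)$, the error of $P_{k+1,y_N}$ is at most a constant times the error of $P_{k,y_N}$.

Apply (4.2) to each of the $N+1$ consecutive differences and add. ∎

We can now prove the second trace theorem. Its hypothesis $r\le\rho_0$ is the pair of conditions $r\le p$ and $\sigma_1\ge r(p/r)'$ from [17].

**Theorem 4.1.** *Let $0<\alpha_1\le\alpha_2<l$, $r\le\rho_0$ and $\sigma_2\ge p$, and let $\{\bar t_k\}$ or $\{t_k\}$ belong to $\mathcal X$. Let $w=\bar t_0$ or $w=t_0$. In the second case assume that*
$$t_Q\le C\|w|L_p(Q\cap\Omega)\|\quad\text{for all }Q\in\mathcal D_0\text{ that meet }\Omega_{k_0-1}.\tag{4.6}$$
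*Then, for all $f\in L_r^{\rm loc}(\Omega)$,*
$$\|f|\widetilde B(\Omega)\|\approx\big\|\{\|t_k\,\delta^l_r(S_k(\cdot),\Omega)f|L_p(\Omega)\|\}_{k\ge1}\big|\ell_q\big\|+\big\|w\,\|f|L_r(S_0(\cdot)\cap\Omega)\|\,\big|L_p(\Omega)\big\|.\tag{4.7}$$
*The map $f\mapsto\sum_kg^k$ is a bounded extension operator. It can be chosen linear if $r\ge1$.*

**Proof.** Denote the right side of (4.7) by $\mathcal N(f)$. If $F$ extends $f$, then $\mathcal N(f)\le C\|F|\widetilde B\|$ term by term. For the last term with $w=\bar t_0$, use Lemma 2.1(a) and the inequality
$$[F]_{0,r}\le\big\|t_0\|F|L_r(S_0(\cdot))\|\,\big|L_p\big\|,$$
which holds because $Q\subset S_0(x)$ for $x\in Q\in\mathcal D_0$. For the converse, assume $\mathcal N(f)<\infty$.

*Step 1: $\|h\|_r\le C\mathcal N(f)$.* Let $k\ge1$ and let $Q\in\mathcal D_k$ lie in $\Omega$. For every $x\in Q$ we have $Q\subset S_k(x)$, so
$$\langle h^k\rangle_{r,Q}\le C\delta^l_r(S_k(x),\Omega)f.$$
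Multiply by $t_k(x)$, take the $L_p(Q)$ quasi-norm, and sum over $Q$ and $k$.

For $k=0$ argue in the same way with $x\in Q\cap\Omega$, using (4.6). For $w=\bar t_0$ condition (4.6) holds automatically, since the cubes in question satisfy $|Q\cap\Omega|\ge2^{-k_0n}$.

Since $\kappa(r)=-\alpha_1$, Lemma 2.1(c) now gives, for every bounded set $E$,
$$\|h^k|L_r(E)\|\le C_E[h^k]_{0,r}\le C_E2^{-\alpha_1k}\mathcal N(f).\tag{4.8}$$

*Step 2: the series defines an extension.* Lemma 4.2 and Fubini's theorem give
$$m_{j,r}g^k\le Cm_{j,r}h^k\qquad(k\ge j).\tag{4.9}$$
By (4.8) and the case $j=0$ of (4.9), the series $F=\sum_kg^k$ converges in $L_r^{\rm loc}(\mathbb R^n)$. On $\Omega$ its partial sums are the functions $f^k$.

Let $E\subset\Omega$ be compact. For large $k$, every $x\in X_k$ with $S_k(x)\cap E\ne\emptyset$ is $k$-deep. Then $f-f^k=\sum_x\phi_{k,x}(f-P_{k,x})$ on $E$, and (4.1) and (4.8) give
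$$\|f-f^k|L_r(E)\|\le C\|h^k|L_r(E+2I)\|\to0.$$
Thus $F=f$ almost everywhere on $\Omega$.

*Step 3: the norm of $F$.* For $k\le j$, an $l$-th difference with step $v$ is bounded by $C|v|^l$ times the derivatives of order $l$. So Lemma 4.2 gives
$$\delta^l_r(S_j(x))g^k\le C2^{-l(j-k)}m_{k,r}h^k(x).$$
For $k\ge j$, estimate the $l+1$ terms of the difference separately and use (4.9):
$$\delta^l_r(S_j(x))g^k+\langle g^k\rangle_{r,S_j(x)}\le Cm_{j,r}g^k(x)\le Cm_{j,r}h^k(x).$$

Put $u^j(x)=\delta^l_r(S_j(x))F$ for $j\ge1$, and $u^0(x)=\delta^l_r(S_0(x))F+\|F|L_r(S_0(x))\|$. With $\mu=\min\{1,r\}$, the $\mu$-th powers of $\delta_r^l$ and of the $L_r$ quasi-norm are subadditive. Hence $u$ satisfies the hypothesis of Lemma 2.2 with $\rho=r$, $a=l>\alpha_2$ and $b=0>\kappa(r)$. That lemma, Lemma 2.1(a) and Step 1 give
$$\|F|\widetilde B\|\le C\|u\|_\infty\le C\|h\|_r\le C\mathcal N(f).$$
This proves (4.7) and the boundedness of the extension.

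If $r\ge1$, let $P_{k,y}$ be the $L_2(S_k(y))$-orthogonal projection of $f$ onto the polynomials of degree less than $l$. This projection is bounded on $L_r(S_k(y))$ uniformly in $k$ and $y$, so it is an admissible choice. It makes $F$ linear in $f$. ∎

**Remark 4.1.** Theorem 4.1 of [17] asserts (4.7) with $w=t_0$ whenever $\{\bar t_k\}\in\mathcal X$. Condition (4.6) holds for $w=t_0$, so that this assertion is recovered verbatim, in each of the following cases:

- $t_0=\bar t_0$;
- $\{t_k\}\in\mathcal X$ (apply Lemma 2.1(b) with $j=k=0$ to $g=\chi_{Q\cap\Omega}$);
- $\Omega$ is bounded (only finitely many cubes occur);
- $\delta=\operatorname{rad}\Omega=\infty$ (then $k_0=1$, and the cubes lie in $\Omega$).

Without some such condition the assertion is false. Let $\Omega=\mathbb R\times(0,\frac12)$, $p=q=r=l=1$ and $t_k=2^{k/2}$ for $k\ge1$. Let $t_0(x)=e^{-|x|}$ on $\Omega$ and $t_0=1$ elsewhere. Then $\frac12\le\bar t_0\le1$, so $\{\bar t_k\}\in\mathcal X$ with $\alpha_1=\alpha_2=\frac12$ and $\sigma_1=\sigma_2=\infty$.

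For $f=1$, the right side of (4.7) with $w=t_0$ is finite. Yet every extension $F$ satisfies $\|F|\widetilde B\|\ge[F]_{0,1}=\infty$.
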